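\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}\nolimits}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Necessary and sufficient conditions for ergodicity of multiplicative
statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random partitions with generating function $\prod_k f(x^k)^{b_k}$
convergent in the unit disk. If $f$ has a pole at~$1$, a continuous limit shape
exists if and only if $b_1+\dots+b_k$ varies regularly with a positive index.
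No arithmetic condition on the weights is needed. We give a corresponding
criterion for other functions~$f$. It includes the index zero, where the
equivalence of ensembles has a sharp threshold of order $\log\log k$.
For every multiplicative family we show that a continuous limit shape in the
small canonical ensemble is also a limit shape in the grand canonical one.
\end{abstract}

\section*{Introduction}

The Young diagram of a typical partition of a large integer, suitably rescaled,
follows a fixed curve. For the uniform measure this curve goes back to
Temperley~\cite{T}, Szalay and Tur\'an~\cite{ST} and Vershik~\cite{V}.
The usual proof uses Fristedt's observation~\cite{F} that the multiplicities of
parts become independent once the size of the partition is made random.
Vershik~\cite{V} named measures with this property \textit{multiplicative},
called them \textit{ergodic} when a limit shape exists, and asked which
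multiplicative measures are ergodic.

The question can be posed for partitions of a fixed integer (the small canonical
ensemble) or for independent multiplicities (the grand canonical ensemble).
The passage from the second to the first is normally made by a local limit
theorem, and this is where restrictive assumptions enter. Erlihson and
Granovsky~\cite{EG} treated Poisson multiplicities with weights
$b_k\sim Ck^{\beta-1}$, $\beta>0$. Yakubovich~\cite{Y} studied the generating
functions $\prod_k f(x^k)^{b_k}$, where $f$ converges beyond the unit circle or
has a pole at~$1$, and $B_k=b_1+\dots+b_k$ varies regularly with an index
$\beta>0$. His main theorem gives ergodicity in the small canonical ensemble
provided that a certain local probability has a polynomial lower bound. He
verified this bound when the weights are not concentrated near any arithmetic
progression and, for $\beta\le2$, when also
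$B_k=\theta k^\beta+O(k^{\beta-\zeta})$ with $\zeta>1-\beta/2$.

Later Bogachev~\cite{B} admitted other singularities of $f$ in the case
$b_k\equiv1$, under conditions on the Taylor coefficients of $\log f$.
Granovsky and Stark~\cite{GS} proved local limit theorems for more general
products under conditions of Meinardus type, and DeSalvo and Pak~\cite{DP}
transferred limit shapes by bijections. Robles and Zeindler~\cite{RZ} found a
limit shape for permutations with cycle weights $\log^jk$, an example with
$\beta=0$. Fatkullin, Slastikov and Xue~\cite{FS,FX} classified grand canonical
limit shapes for geometric and Poisson multiplicities with smoothly behaved
weights.

In this paper we remove the additional assumptions from the main theorem
of~\cite{Y} and prove its converse (Theorem~\ref{thm:main}). For the functions
$f$ considered there, regular variation of $B_k$ with $\beta>0$ suffices by
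itself. In the other direction, a continuous limit shape forces regular
variation of $M(u)=\sum_{k\le u}kb_k$, of an index $\beta+1\ge1$. If $f$ has a
pole at~$1$ then $\beta=0$ is impossible, and the answer is complete. Otherwise
$\beta=0$ may occur. We then prove ergodicity when $M(u)\ge cu\log\log u$ for
some $c>0$, and show that this rate cannot be lowered
(Proposition~\ref{prop:sharp}). In particular, a limit shape in the grand
canonical ensemble need not yield one in the small canonical ensemble, although
this is sometimes taken for granted (cf.\ \cite[\S1.1]{FS}).

Two results do not use the special form of the generating function.
Theorem~\ref{thm:stog} passes from the small to the grand canonical ensemble for
every multiplicative family with a continuous limit shape.
Theorem~\ref{thm:gtos} goes the other way when the mean size grows regularly,
and replaces the local limit theorem by an elementary argument. We do not
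classify discontinuous limit shapes, and outside the above class of products
our conditions for the second passage are only sufficient.

Section~\ref{sec:mult} fixes the notation and the assumptions.
Section~\ref{sec:erg} defines ergodicity and contains Theorem~\ref{thm:stog}.
The two ensembles are then treated in Sections~\ref{sec:gce}
and~\ref{sec:sce}. Section~\ref{sec:ex} gives examples, the last of which
concerns a conjecture from~\cite{Y}.

\section{Multiplicative families}\label{sec:mult}

Let $\CP(n)$ be the set of partitions of $n$ and $\CP=\bigcup_{n\ge0}\CP(n)$.
Write $R_k=R_k(\lambda)$ for the number of parts of $\lambda$ equal to $k$, and
$N=\sum_kkR_k$ for its size. Given power series
$f_k(z)=\sum_{j\ge0}g_{k,j}z^j$ with $g_{k,0}=1$ and $g_{k,j}\ge0$, assign to
$\lambda$ the weight $\prod_kg_{k,R_k}$. The total weight $a_n$ of $\CP(n)$ is
given by
\[
F(x)=\prod_{k\ge1}f_k(x^k)=\sum_{n\ge0}a_nx^n .
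\]

\begin{definition}
Suppose that $F$ has radius of convergence $\rho\in(0,\infty]$ and that $a_n>0$
for all $n\ge n_0$, where $n_0\ge1$. The probability measures $\mu^{(n)}$ on
$\CP(n)$ proportional to the weight form a \textit{multiplicative family}.
\end{definition}

In \cite{Y} all $a_n$ are required to be positive, so our setting is slightly
wider. The measures $\mu^{(n)}$ form the \textit{small canonical ensemble}.
The \textit{grand canonical ensemble} consists of the mixtures
\begin{equation}\label{eq:mix}
\mu_x=\sum_{n}\frac{a_nx^n}{F(x)}\,\mu^{(n)},\qquad 0<x<\rho,
\end{equation}
under which the $R_k$ are independent. Expectation under $\mu_x$ is denoted
by~$\BE_x$. For a set $A$ of part sizes put
\[
N_A=\sum_{k\in A}kR_k,\qquad
F_A(x)=\prod_{k\in A}f_k(x^k)=\sum_{r\ge0}a_A(r)x^r ,
\]
so that $\mu_x\{N_A=r\}=a_A(r)x^r/F_A(x)$. When $\rho=1$ we always write
$x=e^{-s}$ and
\[
m_A(s)=\BE_xN_A=-\frac{d}{ds}\log F_A(e^{-s}),\qquad m(s)=\BE_xN .
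\]
Each $m_A$ is nonincreasing, since $m_A'(s)=-\Var_xN_A$.

We use the basic facts on regular variation: the uniform convergence theorem,
Potter's bounds, Karamata's theorem on integrals and asymptotic inversion
\cite[\S1.5]{BGT}. The following estimate holds for all sets $A$ at once.

\begin{lemma}\label{lem:conc}
Let $\rho=1$ and let $m$ be regularly varying at~$0$. For every $\eps>0$ there
is $c>0$ such that, for all small $s$ and all $A$,
\[
\mu_x\{|N_A-m_A(s)|>\eps m(s)\}\le2e^{-csm(s)} .
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ so that $m((1-\eta)s)-m((1+\eta)s)\le\eps m(s)/2$ for
small~$s$. Both $m_A$ and $m-m_A$ are nonincreasing, so $m_A$ changes by at most
$\eps m(s)/2$ on $[(1-\eta)s,(1+\eta)s]$. We have
\begin{equation}\label{eq:mgf}
\log\BE_xe^{u(N_A-m_A(s))}=\int_0^u\bigl(m_A(s-v)-m_A(s)\bigr)\,dv ,
\end{equation}
and for $u=\pm\eta s$ this is at most $\eta\eps sm(s)/2$. Markov's inequality
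gives the claim with $c=\eta\eps/2$.
\end{proof}

\subsection*{Powers of one function}

Our main theorem concerns the families with
\begin{equation}\label{eq:class}
F(x)=\prod_{k\ge1}f(x^k)^{b_k},\qquad f(z)=\sum_{j\ge0}g_jz^j,\qquad
g_0=1,\quad g_1>0,\quad b_k\ge0 .
\end{equation}
Whenever we refer to \eqref{eq:class} we assume that $f$ and all $f^{b_k}$ have
nonnegative coefficients, that $f$ has radius of convergence $\rho_1\ge1$, and
that $\rho=1$. All this holds in the main theorem of~\cite{Y}. Put
\[
\psi(t)=\frac{e^{-t}f'(e^{-t})}{f(e^{-t})},\qquad t>0 .
\]
This function is positive and decreasing, $\psi(t)\sim g_1e^{-t}$ as
$t\to\infty$, and $\BE_xR_k=b_k\psi(ks)$. If $\rho_1>1$ then
$\psi(0+)<\infty$. If $f$ has a pole of order $d$ at~$1$ then $\psi(t)\sim d/t$
as $t\to0$. In both cases $\psi$ is regularly varying at~$0$.

Let $M(u)=\sum_{k\le u}kb_k$. Our first condition is
\begin{equation}\tag{R}\label{eq:R}
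M\text{ is regularly varying of index }\beta+1\ge1,\quad\text{and}\quad
M(u)/u\to\infty .
\end{equation}
For $\beta>0$, summation by parts and Karamata's theorem show that \eqref{eq:R}
is equivalent to regular variation of $B_k=b_1+\dots+b_k$ with index~$\beta$.
Under \eqref{eq:R},
\begin{equation}\label{eq:vague}
\frac1{M(u)}\sum_kkb_k\,\delta_{k/u}\longrightarrow(\beta+1)t^\beta\,dt,
\qquad u\to\infty,
\end{equation}
vaguely on $(0,\infty)$. Consequently, for $0<t<t'<\infty$,
\begin{equation}\label{eq:window}
m_{(t/s,\,t'/s]}(s)\sim(\beta+1)M(1/s)\int_t^{t'}v^\beta\psi(v)\,dv,
\qquad s\to0 .
\end{equation}
The second condition says that these windows account for the whole mean size:
\begin{equation}\tag{U}\label{eq:U}
\Omega:=\int_0^\infty t^\beta\psi(t)\,dt<\infty\quad\text{and}\quad
m(s)\sim(\beta+1)\,\Omega\,M(1/s) .
\end{equation}
It is a restriction only when $f$ is strongly singular at~$1$.

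\begin{lemma}\label{lem:U}
Assume \eqref{eq:R}. If $\psi(t)=O(t^{-\kappa})$ as $t\to0$ for some
$\kappa<\beta+1$, then \eqref{eq:U} holds. In particular it holds if
$\rho_1>1$. If $f$ has a pole at~$1$, it holds exactly when $\beta>0$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\beta+1-\kappa$. By Potter's bounds, for small $s$ the sizes with
$2^j<ks\le2^{j+1}$ contribute to $m(s)$ at most
\[
M(2^{j+1}/s)\,\psi(2^j)\le C\,2^{(\beta+1)j+\delta|j|}\,\psi(2^j)\,M(1/s) .
\]
The coefficients of $M(1/s)$ are summable over $j\in\mathbb Z$, so \eqref{eq:U}
follows from~\eqref{eq:window}. If $f$ has a pole at $1$ and $\beta=0$, then
$\Omega=\infty$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

The Young diagram of $\lambda$ is the region under the graph of
$\varphi_\lambda(t)=\sum_{k>t}R_k$. By a \textit{shape} we mean a nonincreasing
right-continuous function $\varphi:(0,\infty)\to[0,\infty)$ with integral~$1$.

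\begin{definition}
The measures $\mu^{(n)}$ are \textit{ergodic} with scaling $\alpha^{(n)}>0$ and
limit shape $\varphi$ if
$\frac{\alpha^{(n)}}{n}\varphi_\lambda(\alpha^{(n)}t)\to\varphi(t)$ in
$\mu^{(n)}$-probability at each continuity point $t$ of~$\varphi$. The measures
$\mu_x$ are ergodic with scaling $\alpha_x$ and limit shape $\varphi$ if
$\frac{\alpha_x}{\BE_xN}\varphi_\lambda(\alpha_xt)\to\varphi(t)$ in
$\mu_x$-probability at each such point, as $x\nearrow\rho$.
\end{definition}

These are the definitions of~\cite{Y}. In \cite{EG} continuity of $\varphi$ is
part of the definition. Multiplying the scaling by $c$ replaces $\varphi$ by its
\textit{dilation} $c\varphi(ct)$.

It is more convenient to follow the mass of the parts than their number.
The \textit{profile} of $\varphi$ is the probability measure
$\nu(dt)=-t\,d\varphi(t)$ on $(0,\infty)$. We write $G(t)=\nu(0,t]$. Since
$\varphi(t)=\int_{(t,\infty)}u^{-1}\nu(du)$, the shape is continuous exactly
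when $\nu$ has no atoms. The next lemma applies to both ensembles; compare the
proof of \cite[Prop.~2.4]{EG}.

\begin{lemma}\label{lem:profile}
Consider a sequence of random partitions with mean sizes $m\in(0,\infty)$, and a
sequence of numbers $\alpha>0$. The following are equivalent, where $t$ runs
over the continuity points of~$\varphi$:
\begin{itemize}
\item[(i)] $\frac\alpha m\varphi_\lambda(\alpha t)\to\varphi(t)$ in probability;
\item[(ii)] $N_{(0,\alpha t]}/m\to G(t)$ in probability.
\end{itemize}
If they hold, then $N/m\to1$ and $N_{(0,\alpha t]}/m\to G(t)$ in $L^1$.
\end{lemma}

\begin{proof}
Let $\xi=m^{-1}\sum_kkR_k\delta_{k/\alpha}$. The left-hand sides in (i) and (ii)
are $\int_{(t,\infty)}u^{-1}\xi(du)$ and $\xi(0,t]$. So either condition implies
that $\xi\to\nu$ vaguely on $(0,\infty)$, in probability. The total mass $N/m$
of $\xi$ is then at least $1-o(1)$ in probability. Its mean is $1$, so it tends
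to $1$ in $L^1$. Hence $\xi\to\nu$ weakly in probability, which gives both (i)
and~(ii). The last claim follows from the uniform integrability of $N/m$.
\end{proof}

If $\varphi$ is continuous, monotonicity makes the convergence in (ii), and that
of the means, uniform in~$t$. For $\lambda\ne\varnothing$ put
\[
\Delta(\lambda,\alpha)=\sup_{u>0}\bigl|N_{(0,u]}/N-G(u/\alpha)\bigr| .
\]
Thus, if $\mu^{(n)}$ are ergodic with a continuous limit shape, then
$\Delta(\lambda,\alpha^{(n)})\to0$ in $\mu^{(n)}$-probability. To use this in
the mixture~\eqref{eq:mix} we must know that $N$ is large under~$\mu_x$.

\begin{lemma}\label{lem:div}
If $\mu^{(n)}$ are ergodic with a continuous limit shape, then $N\to\infty$ in
$\mu_x$-probability as $x\nearrow\rho$.
\end{lemma}

\begin{proof}
For $\rho=\infty$ this holds because $F$ is not a polynomial. For $\rho<\infty$
we have to show that $F(\rho)=\infty$.

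Choose $c>1$ with $\nu(t,ct]\le1/2$ for all $t$, and $t_0$ with
$p=\nu(t_0,ct_0]>0$. If all parts of $\lambda$ lie in an interval $W=(u,cu]$,
then $\Delta(\lambda,\alpha)\ge1/4$ for every $\alpha$. Hence
$a_W(r)=o(a_r)$ as $r\to\infty$, uniformly in~$u$. Take
$u=t_0\alpha^{(n)}$. For large $n$ we have $pn/2\le N_W<n$ with
$\mu^{(n)}$-probability at least $1/2$. Therefore
\[
a_n\le2\sum_{pn/2\le r<n}a_W(r)\,a_{n-r}
=o\Bigl(\sum_{r=1}^{n-1}a_ra_{n-r}\Bigr) .
\]
Suppose that $\Phi=F(\rho)<\infty$, and choose $n_1$ such that
$a_n\le(9\Phi)^{-1}\sum_{r=1}^{n-1}a_ra_{n-r}$ for $n>n_1$. Put
$S_n=\sum_{r\le n}a_rx^r$, where $x>\rho$ is so close to $\rho$ that
$S_{n_1}\le2\Phi$. Then $S_n\le2\Phi+S_{n-1}^2/(9\Phi)$ for $n>n_1$. By
induction $S_n\le3\Phi$ for all~$n$, which contradicts $x>\rho$.
\end{proof}

\begin{thm}\label{thm:stog}
If a multiplicative family $\mu^{(n)}$ is ergodic with a continuous limit
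shape~$\varphi$, then the measures $\mu_x$ are ergodic with the same limit
shape.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:div} and~\eqref{eq:mix}, $\Delta(\lambda,\alpha^{(N)})\to0$ in
$\mu_x$-probability. As $G$ is continuous, also $\max_kkR_k/N\to0$ in
probability.

Let $\lambda$ and $\lambda'$ be independent with law $\mu_x$, and mark
quantities related to $\lambda'$ by a prime. Given the unordered pairs
$\{R_k,R_k'\}$, the sum $N+N'$ is known and the differences $R_k-R_k'$ have
independent symmetric signs. Doob's inequality gives, with $0/0=0$,
\[
\BE\sup_u\frac{\bigl(N_{(0,u]}-N'_{(0,u]}\bigr)^2}{(N+N')^2}
\le4\,\BE\frac{\sum_kk^2(R_k-R_k')^2}{(N+N')^2}
\le4\,\BE\frac{\max_kk(R_k+R_k')}{N+N'}\longrightarrow0 .
\]
By Fubini's theorem we can fix a value $\lambda_x$ of $\lambda'$ such that the
conditional expectation of the supremum tends to~$0$, the size
$n_x=N(\lambda_x)$ tends to infinity, and
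$\Delta(\lambda_x,\alpha^{(n_x)})\to0$. With $\alpha_x=\alpha^{(n_x)}$ we obtain
\begin{equation}\label{eq:nx}
N/n_x\to1,\qquad N_{(0,\alpha_xt]}/n_x\to G(t)
\end{equation}
in $\mu_x$-probability.

By Lemma~\ref{lem:profile} it remains to prove that $\BE_xN\sim n_x$. For $x$
near $\rho$, continuity and Lemma~\ref{lem:div} give $y\in(x,\rho)$ with
$\mu_y\{N<2n_x\}=1/2$. Applying \eqref{eq:nx} at $y$ shows that $n_y\sim2n_x$.
Therefore
\[
1-o(1)=\mu_y\{\tfrac32n_x\le N\le3n_x\}
\le(y/x)^{3n_x}\mu_x\{N\ge\tfrac32n_x\},
\]
and so $(y/x)^{n_x}\to\infty$. On the other hand,
\[
F(y)=2\sum_{n<2n_x}a_ny^n\le2(y/x)^{2n_x}F(x),
\]
that is, $\BE_x(y/x)^{N-2n_x}\le2$. Hence $\mu_x\{N>(2+u)n_x\}\le2e^{-u}$ for
all $u>0$ once $x$ is close to~$\rho$. So $N/n_x$ is uniformly integrable, and
$\BE_xN\sim n_x$.
\end{proof}

\begin{remark}
Continuity cannot be omitted. For $f_k(z)=1/(1-2z)$ the measures $\mu^{(n)}$
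have a rectangular limit shape, while the $\mu_x$ are not ergodic
\cite[Sect.~5]{Y}.
\end{remark}

\section{Ergodicity in the grand canonical ensemble}\label{sec:gce}

When $\Omega<\infty$, define the continuous shape
\begin{equation}\label{eq:shape}
\varphi_\beta(t)=\frac1\Omega\int_t^\infty v^{\beta-1}\psi(v)\,dv .
\end{equation}
Its profile is $\Omega^{-1}t^\beta\psi(t)\,dt$. For $\beta>0$, integration by
parts shows that this is the curve found in~\cite{Y}. The main point of the next
theorem is that no other continuous curve can appear.

\begin{thm}\label{thm:gce}
Let $F$ have the form~\eqref{eq:class}.
\begin{itemize}
\item[(a)] If \eqref{eq:R} and \eqref{eq:U} hold, then $\mu_x$ are ergodic with
scaling $1/s$ and limit shape~$\varphi_\beta$.
\item[(b)] If $\psi$ is regularly varying at~$0$ and $\mu_x$ are ergodic with a
continuous limit shape $\varphi$, then \eqref{eq:R} and \eqref{eq:U} hold and
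$\varphi$ is a dilation of~$\varphi_\beta$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By \eqref{eq:window} and \eqref{eq:U},
$m_{(0,t/s]}(s)/m(s)\to\Omega^{-1}\int_0^tv^\beta\psi(v)\,dv$. Moreover $m$ is
regularly varying and $sm(s)\to\infty$. Apply Lemmas~\ref{lem:conc}
and~\ref{lem:profile}.

\smallskip
(b) Write $\alpha(s)$ for the scaling, and let $\nu_s$ be the probability
measure on the positive integers with $\nu_s\{k\}=kb_k\psi(ks)/m(s)$. By
Lemma~\ref{lem:profile}, the law of $k/\alpha(s)$ under $\nu_s$ tends to the
profile~$\nu$. As $\nu$ has no atoms, $\alpha(s)\to\infty$. The scaled diagram
takes values in $(\alpha(s)/m(s))\mathbb Z$, and $\varphi$ is continuous and
nonconstant, so
\begin{equation}\label{eq:height}
m(s)/\alpha(s)\to\infty .
\end{equation}
We may take $\alpha(s)$ continuous. Indeed, the solution $\alpha$ of
$\sum_ke^{-k/\alpha}\nu_s\{k\}=\int e^{-t}\nu(dt)$ is continuous in $s$ and
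asymptotic to the given scaling. Thus for all $s$ and $c>1$ there is $s'<s$ with
$\alpha(s')=c\alpha(s)$. We compare $s$ and $s'$ by means of the identity
\begin{equation}\label{eq:tilt}
\nu_{s'}\{k\}=\frac{m(s)}{m(s')}\,\frac{\psi(ks')}{\psi(ks)}\,\nu_s\{k\} .
\end{equation}

First we show that $s\alpha(s)$ is bounded as $s\to0$. Choose
$0<t_0<t_1<t_2<t_3$ with $\nu(t_0,t_1]>0$ and $\nu(t_2,t_3]>0$, and choose $c>1$
with $ct_1<t_2$. Let $\alpha=\alpha(s)$ and $\alpha(s')=c\alpha$, $s'<s$. There
is $p>0$ such that, for small $s$,
\[
\nu_{s'}(ct_0\alpha,ct_1\alpha]\ge p,\qquad \nu_s(t_2\alpha,t_3\alpha]\ge p .
\]
So these two intervals contain sizes $k_1$ and $k_2$, respectively, with
$\nu_{s'}\{k_1\}\ge p\nu_s\{k_1\}>0$ and $\nu_s\{k_2\}\ge p\nu_{s'}\{k_2\}>0$.
By~\eqref{eq:tilt},
\[
\frac{\psi(k_2s')\,\psi(k_1s)}{\psi(k_1s')\,\psi(k_2s)}\le p^{-2} .
\]
The function $e^t\psi(t)$ is positive, continuous, regularly varying at~$0$, and
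has a positive limit at infinity. It therefore changes by a bounded factor when
its argument is multiplied by a number in $[1,t_3/t_0]$. It follows that
$e^{(k_2-k_1)(s-s')}$ is bounded, so $s-s'\le C/\alpha(s)$. Iterating the step
$s\mapsto s'$ gives a sequence along which $\alpha$ grows geometrically, and
which therefore tends to~$0$. Summing the inequalities yields
$s\le C'/\alpha(s)$.

From now on take $c=2$, and let $\nu^*$ be the image of $\nu$ under
$t\mapsto2t$. Suppose that along a sequence $s\to0$ the functions
$t\mapsto\psi(t\alpha(s)s')/\psi(t\alpha(s)s)$, normalized to equal $1$ at
$t=1$, converge locally uniformly to a positive function~$q$. Testing
\eqref{eq:tilt} against continuous functions with compact support gives
\begin{equation}\label{eq:RN}
\nu^*(dt)=Cq(t)\,\nu(dt)\qquad\text{for some }C\in(0,\infty) .
\end{equation}
If $s\alpha(s)\to0$ along a sequence, then also $s'\alpha(s)\to0$, and $q=1$ by
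regular variation of~$\psi$. This gives $\nu^*=\nu$, which is impossible for a
probability measure on $(0,\infty)$. So the set $\CT$ of limit points of
$s\alpha(s)$ is a compact subset of $(0,\infty)$.

Let $\tau\in\CT$. Choose a sequence along which $s\alpha(s)\to\tau$ and
$s'\alpha(s')\to\tau'\in\CT$. Then \eqref{eq:RN} holds with $q(t)$ proportional
to $\psi(\tau't/2)/\psi(\tau t)$. In particular $\nu^*$ and $\nu$ have the same
support, which must be unbounded. On this support the continuous density $Cq$ is
determined by~$\nu$. Hence
\[
\theta=\lim_{t\to\infty}t^{-1}\log q(t)=\tau-\tau'/2
\]
does not depend on~$\tau$. Thus the map $\tau\mapsto2(\tau-\theta)$ sends the
compact set $\CT$ into itself, and $\CT$ is a single point. After a dilation of
$\varphi$ we may assume that $\alpha(s)=1/s$.

We now have the vague convergence on $(0,\infty)$
\[
\frac1{m(1/u)}\sum_kkb_k\,\delta_{k/u}\longrightarrow
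\omega(dt):=\frac{\nu(dt)}{\psi(t)},\qquad u\to\infty .
\]
Replacing $u$ by $cu$ shows that $m(1/(cu))/m(1/u)$ has a finite positive limit
$\gamma(c)$ for every $c>0$, and that $\omega(cE)=\gamma(c)\omega(E)$ for Borel
sets~$E$. So $m(1/u)$ is regularly varying, $\gamma(c)=c^{\beta+1}$ for some
real $\beta$, and $\omega$ is a multiple of $t^\beta dt$. By \eqref{eq:height},
$\beta\ge0$. Since $\nu$ is a probability measure, $\Omega<\infty$ and
$\nu(dt)=\Omega^{-1}t^\beta\psi(t)\,dt$. Finally, with
$H(u)=m(1/u)/((\beta+1)\Omega)$,
\[
M(u)-M(u/2)\sim(1-2^{-\beta-1})H(u)\sim H(u)-H(u/2) .
\]
Summing over $u,u/2,u/4,\dots$ gives $M(u)\sim H(u)$. Together with
\eqref{eq:height} this proves \eqref{eq:R} and~\eqref{eq:U}.
\end{proof}

\section{Ergodicity in the small canonical ensemble}\label{sec:sce}

In this section $\rho=1$ and $m(0+)=\infty$. Define $x_n=e^{-s_n}$ by
$m(s_n)=n$. This is the point where $\mu_x\CP(n)=a_nx^n/F(x)$ is largest.
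In view of Lemma~\ref{lem:conc}, it is enough to show that this probability is
$e^{-o(ns_n)}$. We do so by reserving a lacunary set of part sizes. It carries a
negligible mass, yet the classical greedy algorithm represents every large
integer by it at a small cost. The argument applies to general multiplicative
families.

\begin{thm}\label{thm:gtos}
Consider a multiplicative family for which $\rho=1$ and $m$ is regularly varying
at $0$ with index $-\beta-1$, where $\beta>0$. Suppose that for some
$0<\gamma<\beta/(\beta+1)$ and all large $u$ there is $k\in(u,3u/2]$ with
\begin{equation}\label{eq:good}
g_{k,1}\ge e^{-k^\gamma} .
\end{equation}
Let $\varphi$ be a continuous shape. Then $\mu^{(n)}$ are ergodic with limit
shape $\varphi$ if and only if $\mu_x$ are. In that case one can take
$\alpha^{(n)}=\alpha_{x_n}$, and for every $\eps>0$ there is $c>0$ such that
\begin{equation}\label{eq:dev}
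\sup_A\mu^{(n)}\{|N_A-m_A(s_n)|>\eps n\}\le e^{-cns_n}
\end{equation}
for all large~$n$.
\end{thm}

\begin{proof}
One implication is Theorem~\ref{thm:stog}. Assume that $\mu_x$ are ergodic.
Let $k_1$ be a large integer satisfying~\eqref{eq:good}, and let $k_{j+1}$ be
the largest integer not exceeding $3k_j/2$ that satisfies it. Then
$k_j<k_{j+1}\le3k_j/2<k_{j+2}$. Put $r_0=\max(2k_1,4n_0)$ and
\[
T=\{1,\dots,r_0\}\cup\{k_1,k_2,\dots\} .
\]
For $n_0\le r\le r_0$ we have $a_T(r)=a_r>0$. For $r>r_0$, the least $k_j$
exceeding $r/2$ is at most $3r/4$, so $n_0\le r-k_j<r/2<k_j$. A partition of
$r-k_j$ thus has no part $k_j$, and adding this part gives
$a_T(r)\ge e^{-r^\gamma}a_T(r-k_j)$. The argument is at least halved at each
step, so induction gives
\begin{equation}\label{eq:aT}
a_T(r)\ge e^{-Cr^\gamma},\qquad r\ge n_0 .
\end{equation}

The number of elements of $T$ in $(\eps\alpha_x,\alpha_x/\eps]$ is bounded in
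terms of $\eps$ alone. By Lemma~\ref{lem:profile} and continuity of $G$, each of
them contributes $o(m(s))$ to $m(s)$. The sizes outside this interval contribute
$(G(\eps)+1-G(1/\eps)+o(1))m(s)$. Hence $m_T(s)=o(m(s))$. As $\beta>0$,
Karamata's theorem yields
\begin{equation}\label{eq:FT}
\log F_T(e^{-s})=\int_s^\infty m_T(v)\,dv=o(sm(s)) .
\end{equation}

Fix $\delta\in(0,1)$ and let $y=e^{-(1+\delta)s_n}$. Under $\mu_y$ we have
$(N-N_T)/n\to(1+\delta)^{-\beta-1}$ in probability. So with probability tending
to $1$ the remainder $r=n-(N-N_T)$ lies in $[n_0,(\beta+2)\delta n]$. For such
$r$, \eqref{eq:aT} and \eqref{eq:FT} give
\[
\mu_y\{N_T=r\}=\frac{a_T(r)y^r}{F_T(y)}
\ge\exp\bigl(-Cn^\gamma-2(\beta+2)\delta ns_n-o(ns_n)\bigr) .
\]
The sequence $ns_n$ is regularly varying of index $\beta/(\beta+1)$, so
$n^\gamma=o(ns_n)$. Since $N_T$ and $N-N_T$ are independent,
\[
\mu_{x_n}\CP(n)\ge\mu_y\CP(n)\ge
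\exp\bigl(-(2(\beta+2)\delta+o(1))ns_n\bigr) .
\]
As $\delta$ is arbitrary, $\mu_{x_n}\CP(n)=e^{-o(ns_n)}$. Dividing the bound of
Lemma~\ref{lem:conc} by this probability proves~\eqref{eq:dev}. Now take
$A=(0,\alpha_{x_n}t]$ and apply Lemma~\ref{lem:profile} in both ensembles.
\end{proof}

For $\beta=0$ the quantity $ns_n$ may be much smaller than $\log n$, and the
above estimate is too crude. We need local probabilities up to a constant
factor. The scale-by-scale Fourier argument below is in the spirit of Cassels'
theorem on sums of distinct elements of a set~\cite{C}, where $\log\log$ also
appears.

\begin{lemma}\label{lem:local}
Let $F$ have the form~\eqref{eq:class}, let \eqref{eq:R} and \eqref{eq:U} hold
with $\beta=0$, and suppose that
\begin{equation}\label{eq:loglog}
\liminf_{u\to\infty}\frac{M(u)}{u\log\log u}>0 .
\end{equation}
Put $L=1/s_n$ and $\sigma=\sqrt{nL}$. Then $\mu_{x_n}\CP(n)\ge c/\sigma$ for
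some $c>0$ and all large~$n$. For each fixed $t\in(0,1]$,
\[
\max_r\mu_{x_n}\{N_{(0,tL]}=r\}=O(1/\sigma) .
\]
\end{lemma}

\begin{proof}
Write $\ell(u)=M(u)/u$. By \eqref{eq:U}, $\sigma^2\sim\Omega L^2\ell(L)$ and
$f(1)=e^\Omega<\infty$. All probabilities below refer to~$\mu_{x_n}$.

We start with a central limit theorem. We have $-sm'(s)=\sum_kkb_k\psi_1(ks)$,
where $\psi_1(v)=-v\psi'(v)$. Bounding a variance by a second moment gives
\[
0\le\psi_1(v)\le v\sum_jj^2g_je^{-jv}\le\sum_jjg_je^{-jv/2}
\le f(1)\psi(v/2) .
\]
By \eqref{eq:window} and \eqref{eq:U} applied at $s/2$, the terms with
$ks\notin(\eps,1/\eps]$ therefore make up an arbitrarily small fraction of
$m(s)$ when $\eps$ is small. Since $\int_0^\infty\psi_1=\int_0^\infty\psi=\Omega$,
\eqref{eq:vague} gives $-sm'(s)\sim m(s)$. As $1/\sigma=o(s_n)$, it follows from
\eqref{eq:mgf} that $\log\BE_{x_n}e^{u(N-n)/\sigma}\to u^2/2$ for every
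real~$u$. So $(N-n)/\sigma$ is asymptotically standard normal.

\smallskip
Next we bound characteristic functions. As in~\cite{Y}, nonnegativity of the
coefficients gives
$f(y)^2-|f(ye^{2\pi\ii\theta})|^2\ge4g_1y\sin^2\pi\theta$ for $0<y<1$. Since
$f(1)<\infty$, there is $c_0>0$ such that
\[
\bigl|\BE_{x_n}e^{2\pi\ii\theta kR_k}\bigr|
=\biggl|\frac{f(x_n^ke^{2\pi\ii k\theta})}{f(x_n^k)}\biggr|^{b_k}
\le\exp(-c_0b_k\sin^2\pi k\theta),\qquad k\le L .
\]
For an integer $Q\ge4$ put
\[
D_i(\theta)=c_0\sum_{Q^i<k\le Q^{i+1}}b_k\sin^2\pi k\theta .
\]
Note that $D_i(\theta-\theta')\le2D_i(\theta)+2D_i(\theta')$. By
\eqref{eq:vague} and equicontinuity, as $i\to\infty$,
\[
\frac{D_i(yQ^{-i})}{y^2\ell(Q^i)}\longrightarrow
\frac{c_0}{y^2}\int_1^Q\sin^2(\pi yv)\,\frac{dv}v
\]
uniformly in $0<|y|\le Q$. The limit is bounded away from zero. For $|y|\ge1$
the integral is at least $\frac12\log Q-\frac1{2\pi}\ge\frac13\log Q$.
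By \eqref{eq:loglog} we can therefore fix $Q$, and then $i_1\ge2$ and $c_1>0$,
such that for $i\ge i_1$
\begin{align}
D_i(\theta)&\ge8\log i&&\text{if }Q^{-i}\le|\theta|\le Q^{1-i},\label{eq:Da}\\
D_i(\theta)&\ge c_1\ell(Q^i)Q^{2i}\theta^2&&\text{if }|\theta|\le Q^{1-i} .
\label{eq:Db}
\end{align}

Define $j$ by $Q^{j+1}\le tL<Q^{j+2}$. For $i_1\le i\le j$ let
\[
z_i=\sup_I\int_I\exp\bigl(-D_i(\theta)-\dots-D_j(\theta)\bigr)\,d\theta ,
\]
where $I$ runs over closed intervals of length $Q^{1-i}$. Consider first $i=j$.
If $\theta_*$ minimizes $D_j$ on $I$, then
$D_j(\theta)\ge D_j(\theta-\theta_*)/4$ on~$I$. So \eqref{eq:Db} gives
$z_j=O(Q^{-j}\ell(Q^j)^{-1/2})=O(1/\sigma)$.

Now let $i<j$. By \eqref{eq:Da}, any two points of $I$ at which $D_i<2\log i$
are less than $Q^{-i}$ apart. These points thus contribute at most $z_{i+1}$.
On the rest of $I$ we have $e^{-D_i}\le i^{-2}$, and $I$ is a union of $Q$
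intervals of length $Q^{-i}$. Hence $z_i\le(1+Qi^{-2})z_{i+1}$. The product of
these factors converges, so
\begin{equation}\label{eq:z}
z_i\le C_t/\sigma,\qquad i_1\le i\le j,
\end{equation}
with $C_t$ independent of $i$ and~$n$. By Fourier inversion
$\mu_{x_n}\{N_{(0,tL]}=r\}\le Q^{i_1-1}z_{i_1}$, which proves the upper bound.

\smallskip
For the lower bound take $t=1$. We use the Beurling--Selberg minorant
(see~\cite{Va})
\[
w(v)=\frac{\sin^2\pi v}{\pi^2v^2(1-v^2)}
=\int_{-1}^1\widehat w(\xi)e^{2\pi\ii\xi v}\,d\xi,\qquad
\widehat w(\xi)=1-|\xi|+\frac{\sin2\pi|\xi|}{2\pi} .
\]
It satisfies $w\le\mathbf 1_{[-1,1]}$ and $0\le\widehat w\le\widehat w(0)=1$.
Fix $i_0\ge i_1$ so large that $K=Q^{i_0}\ge4n_0$ and
$2QC_1\sum_{i\ge i_0}i^{-8}<1/4$. Put $h=K/4$ and $N'=N_{(K,\infty)}$. Then
\[
\mu_{x_n}\{h\le n-N'\le3h\}\ge
h\int_{-1/h}^{1/h}\widehat w(h\theta)\,
\BE_{x_n}e^{2\pi\ii\theta(N'-n+2h)}\,d\theta ,
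\]
and $1/h\le Q^{1-i_0}$. For $i_0\le i<j$, the range
$Q^{-i}\le|\theta|\le Q^{1-i}$ contributes at most $2Qi^{-8}z_{i+1}$ to the
integral in absolute value, by~\eqref{eq:Da}. By \eqref{eq:z} these ranges
together contribute at most $1/(4\sigma)$.

In the remaining range $|\theta|\le Q^{1-j}$ substitute $\theta=y/\sigma$, and
note that $\sigma Q^{1-j}\to\infty$. The variable $N-N'$ is tight because
$f(1)<\infty$. So the integrand tends to $e^{-2\pi^2y^2}$ by the central limit
theorem, and by \eqref{eq:Db} it is dominated by $e^{-cy^2}$. This range
contributes $(1+o(1))/(\sqrt{2\pi}\,\sigma)$. Since $1/\sqrt{2\pi}>1/4$, we get
$\mu_{x_n}\{h\le n-N'\le3h\}\ge c/\sigma$. Finally, for each of the finitely
many integers $r\in[h,3h]$,
\[
\mu_{x_n}\{N_{(0,K]}=r\}=\frac{a_rx_n^r}{F_{(0,K]}(x_n)}
\longrightarrow\frac{a_r}{F_{(0,K]}(1)}>0 .
\]
Independence of $N_{(0,K]}$ and $N'$ completes the proof.
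\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $F$ have the form~\eqref{eq:class}.
\begin{itemize}
\item[(a)] Assume \eqref{eq:R} and \eqref{eq:U}, and if $\beta=0$ assume also
\eqref{eq:loglog}. Then $\mu^{(n)}$ are ergodic with scaling $1/s_n$ and limit
shape~$\varphi_\beta$.
\item[(b)] If $\psi$ is regularly varying at~$0$ and $\mu^{(n)}$ are ergodic
with a continuous limit shape, then \eqref{eq:R} and \eqref{eq:U} hold and the
limit shape is a dilation of~$\varphi_\beta$.
\item[(c)] If $f$ has a pole at~$1$, then $\mu^{(n)}$ have a continuous limit
shape if and only if $B_k$ is regularly varying with a positive index.
If $\rho_1>1$ and \eqref{eq:loglog} holds, then they have one if and only if
$M$ is regularly varying.
\end{itemize}
\end{thm}

\begin{proof}
(a) The measures $\mu_x$ are ergodic by Theorem~\ref{thm:gce}. Let $\beta>0$.
For large $u$ we have $M(3u/2)-M(u)\ge u$, so some $k\in(u,3u/2]$ has
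$kb_k\ge1$. For this $k$ we get $g_{k,1}=g_1b_k\ge g_1/k$, and
Theorem~\ref{thm:gtos} applies.

Let $\beta=0$ and $t\in(0,1]$. If an event $E$ depends only on the parts larger
than $tL$, then conditioning on these parts and using Lemma~\ref{lem:local}
gives
\[
\mu^{(n)}(E)\le\mu_{x_n}(E)\,
\frac{\max_r\mu_{x_n}\{N_{(0,tL]}=r\}}{\mu_{x_n}\CP(n)}
=O\bigl(\mu_{x_n}(E)\bigr) .
\]
For $v\ge t$, the event
$|\frac Ln\varphi_\lambda(Lv)-\varphi_0(v)|>\eps$ is of this kind, and its
$\mu_{x_n}$-probability tends to~$0$. As $t$ is arbitrary, (a) follows.

Part (b) follows from Theorems~\ref{thm:stog} and~\ref{thm:gce}(b). Part (c)
follows from (a), (b) and Lemma~\ref{lem:U}.
\end{proof}

The only gap between (a) and (b), for $\psi$ regularly varying at $0$, is
condition~\eqref{eq:loglog}. It cannot be weakened: among nondecreasing slowly
varying rates $\ell$, it describes exactly those for which $M(u)\sim u\ell(u)$
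guarantees ergodicity for all $f$ with $\rho_1>1$.

\begin{proposition}\label{prop:sharp}
Let $\ell$ be a positive nondecreasing slowly varying function on $[1,\infty)$
with $\ell(u)\to\infty$ and $\liminf\ell(u)/\log\log u=0$. There are weights
$b_k$ with $b_1=1$ and $M(u)\sim u\ell(u)$ such that, for $f(z)=e^z$, the
measures $\mu_x$ are ergodic with a continuous limit shape, but the measures
$\mu^{(n)}$ are not ergodic with any scaling and any limit shape.
\end{proposition}

\begin{proof}
Choose positive integers $p_i$ with $p_{i+1}>6p_i$ and
$i\,\ell(2^{3p_i})=o(\log p_i)$. For $j\ge0$ let $i(j)$ be the least $i$ with
$j\le3p_i$, and put $h_j=2^{\max(j-i(j),0)}$. In the block $2^j<k\le2^{j+1}$
define
\[
b_k=\begin{cases}\ell(2^j)h_j/k,&k\equiv d_j\pmod{h_j},\\
0,&\text{otherwise}.\end{cases}
\]
Here $d_j=0$ unless $j$ is one of the numbers $3p_i$. The residues $d_{3p_i}$
are chosen inductively below. Whatever they are, the $b_k$ in block $j$ sum to
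at most $\ell(2^j)$, and $M(u)\sim u\ell(u)$ because $h_j=o(2^j)$. By
Lemma~\ref{lem:U} and Theorem~\ref{thm:gce}, $\mu_x$ are ergodic with profile
$e^{-t}dt$. Under $\mu_x$ the $R_k$ are Poisson with means $b_kx^k$.

Fix a large $i$ and write
\[
p=p_i,\quad q=2^p,\quad L=q^3,\quad \Lambda=\ell(L),\quad x=e^{-1/L},\quad
X=N_{(0,2^{p+i}]} .
\]
Thus $i\Lambda=o(\log p)$, and the law of $X$ depends only on weights already
defined. For an integer $a\in[p/2,p]$,
\[
\bigl|\BE_xe^{2\pi\ii X/2^a}\bigr|\ge
\exp\Bigl(-2\sum_{k\le2^{p+i}}b_k\sin^2(\pi k/2^a)\Bigr) .
\]
The blocks with $j\ge a+i$ contribute nothing to the sum, since their sizes with
$b_k>0$ are multiples of $2^a$. Those with $a\le j<a+i$ contribute at most
$i\Lambda$. The smaller sizes contribute $O(\Lambda)$, because
$\sin^2v\le v^2$. So each of these Fourier coefficients has modulus $p^{-o(1)}$.
Let $r$ be the most probable residue of $X$ modulo~$q$. All congruences below
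are modulo~$q$. By Parseval's identity,
\begin{equation}\label{eq:peak}
\mu_x\{X\equiv r\}\ge\sum_{r'\bmod q}\mu_x\{X\equiv r'\}^2
\ge\frac1q\sum_{p/2\le a\le p}\bigl|\BE_xe^{2\pi\ii X/2^a}\bigr|^2
\ge\frac{p^{1-o(1)}}q .
\end{equation}
For $y\ge1$, the average of $\mu_x\{X+yd\equiv r\}$ over $d$ modulo $q$ is at
most $y/q$. We can therefore choose $d_{3p}=d$ so that
\begin{equation}\label{eq:shift}
\sum_{y\ge1}\frac{\Lambda^y}{y!}\,\mu_x\{X+yd\equiv r\}
\le\frac{\Lambda e^\Lambda}q=\frac{p^{o(1)}}q .
\end{equation}

Let $Y$ be the number of parts in $(L,2L]$. It is independent of $X$ and is
Poisson with mean at most~$\Lambda$. The sizes with $b_k>0$ are congruent to $d$
in $(L,2L]$, and to $0$ in $J=(2^{p+i},L]\cup(2L,L^2]$. Hence $N\equiv X+Yd$
unless some part exceeds $L^2$, which has probability $o(1/q)$. Also
$\mu_x\{X>L\}\le M(2^{p+i})/L=o(1/q)$. Consider the events
\[
E=\{X\equiv r,\ X\le L,\ Y=0,\ N_{(L^2,\infty)}=0\}\subset E'=\{N\equiv r\} .
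\]
Since $\mu_x\{Y=0\}\ge e^{-\Lambda}=p^{-o(1)}$, \eqref{eq:peak} gives
$\mu_x(E)\ge p^{1-o(1)}/q$. By \eqref{eq:shift},
$\mu_x(E'\setminus E)\le p^{o(1)}/q$. So $\mu_x(E\mid E')\to1$ as $i\to\infty$.

The event $E$ is independent of the parts in $J$, and on $E$ the other parts
have total size at most $L=o(\BE_xN)$. It follows that under
$\mu_x(\,\cdot\mid E')$ the measure $N^{-1}\sum_kkR_k\delta_{k/L}$ tends in
probability to the law with density proportional to
$e^{-t}\mathbf 1(t\notin(1,2])$. Under $\mu_x$ itself it tends to $e^{-t}dt$.

Both $\mu_x$ and $\mu_x(\,\cdot\mid E')$ are mixtures of the $\mu^{(n)}$ under
which $N\to\infty$. Suppose that $\mu^{(n)}$ are ergodic with profile~$\nu$.
Then for each of the two laws there is a sequence of partitions whose normalized
mass distributions tend to that law under one scaling and to $\nu$ under
another. All the limits are probability measures on $(0,\infty)$, so the ratio
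of the scalings stays in a compact subset of $(0,\infty)$. Thus both laws are
dilations of~$\nu$. This is impossible, since only one of them has a gap in its
support.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{Parts from a given set}

Let $S$ be an infinite set of positive integers with greatest common
divisor~$1$. The uniform measure on partitions of $n$ with parts in $S$
corresponds to $f(z)=1/(1-z)$ and $b_k=\mathbf 1(k\in S)$. By
Theorem~\ref{thm:main}, it has a continuous limit shape if and only if the
counting function of $S$ is regularly varying with an index $\beta>0$. The shape
is then
\[
\varphi_\beta(t)=\frac1{\Gamma(\beta+1)\zeta(\beta+1)}
\int_t^\infty\frac{v^{\beta-1}}{e^v-1}\,dv .
\]
For instance, $S$ may consist of $1$ and the even numbers, or of $1$ and the
primes. Neither set satisfies the conditions of the local limit theorem
in~\cite{Y}. For partitions into distinct parts take $f(z)=1+z$. Regular
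variation with $\beta>0$ again gives a limit shape, provided only that all large
integers are sums of distinct elements of~$S$.

\subsection*{Equal weights}

Let $b_k\equiv1$, so that $\beta=1$ and $\Omega=\int_0^1u^{-1}\log f(u)\,du$.
Since $k\psi(ks)\le2\int_{k-1}^kv\psi(vs)\,dv$, condition \eqref{eq:U} holds as
soon as $\Omega<\infty$. So the limit shape $\Omega^{-1}\log f(e^{-t})$ found by
Bogachev~\cite{B} exists for every $f$ as in \eqref{eq:class} for which this
formula makes sense.

\subsection*{Permutations and Gibbs partitions}

Permutations with cycle weights $\theta_k\ge0$, $\theta_1>0$, correspond to
$f(z)=e^z$ and $b_k=\theta_k/k$. Here $M(u)=\sum_{k\le u}\theta_k$. If this sum
is regularly varying of index $\beta+1$ and satisfies~\eqref{eq:loglog}, the
limit shape is $\int_t^\infty v^{\beta-1}e^{-v}dv/\Gamma(\beta+1)$. This covers
the weights $\theta_k\sim Ck^\beta$ of~\cite{EG}, the weights $\log^jk$
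of~\cite{RZ}, and also $\theta_k\sim\log\log k$.

Theorem~\ref{thm:gtos} applies beyond~\eqref{eq:class} as well. Take
$f_k(z)=1/(1-w_kz)$ with $0<w_k<1$ and $w_k\sim k^{\beta-1}$, $0<\beta<1$. Then
$\BE_xR_k\sim k^{\beta-1}x^k$ as $k\to\infty$, uniformly in $x<1$, and so
$m(s)\sim\Gamma(\beta+1)s^{-\beta-1}$. Lemma~\ref{lem:conc} gives the same
incomplete Gamma shape in the grand canonical ensemble, as in~\cite{FS}.
Theorem~\ref{thm:gtos} carries it over to partitions of~$n$.

\subsection*{A pole inside the unit disk}

We finally drop the assumption $\rho_1\ge1$. For $f$ with a pole at $\rho_1<1$,
Yakubovich~\cite{Y} conjectured that $\mu^{(n)}$ are ergodic with scaling $1$
and the unit square as the limit shape. He proved this when $\inf_kb_k>0$.
The conjecture is false if regular variation of $B_k$ is the only assumption on
the weights. Take
\[
f(z)=\frac1{1-4z^2}+\frac z{1-2z^2},\qquad
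b_k=\mathbf 1(k=1\text{ or }k\text{ is even}) .
\]
Then $\rho_1=1/2$, $B_k\sim k/2$, all $a_n$ are positive, and
\[
F(x)=f(x)\sum_{r\ge0}c_rx^{2r},\qquad
\sum_{r\ge0}c_ry^r=\prod_{k\ge1}f(y^k) .
\]
The last product has no singularities in $|y|<1/\sqrt2$ other than simple poles
at $\pm1/2$. Hence $c_r=2^r(A+(-1)^rA'+o(1))$ with $A>0$.

For $n=2p$, the partitions with $R_1=n-2r$ have total weight
$4^{p-r}c_r=O(4^p2^{-r})$, while $a_n\ge4^p$. So $R_1/n\to1$ in probability, and
a limiting profile would have to be a point mass. For $n=2p+1$ the corresponding
weight is $2^{p-r}c_r=2^p(A+(-1)^rA'+o(1))$. So $R_1/n$ is asymptotically
uniform on $[0,1]$. With probability close to $1/3$, the parts equal to $1$ and
the parts of size at least $2$ then each carry more than a third of the mass.
This excludes a point mass, and the family is not ergodic.

\end{document}
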